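\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Risk}{\mathcal{R}}
\newcommand{\Rem}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the minimax rates for\\ two-state nonparametric hidden Markov models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hidden Markov model with nonparametric emissions can be learned only because its observations are dependent. Abraham, Gassiat and Naulet determined how the minimax risk of a two-state model deteriorates as this dependence vanishes, and found that the rougher emission density can borrow strength from the smoother one. We give a short proof of their theorem. For the upper bounds, we replace thresholding by a projection onto a data-driven plane at each resolution level. Adaptation to smoothness and the borrowing of strength then follow from a variance bound and the triangle inequality. For the lower bounds, we control the Kullback--Leibler divergence by cutting the chain into short independent pieces. A single formula covers all pairs of smoothnesses. A single estimator attains it without knowing which density is smoother, which answers the main question left open in the original work.
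\end{abstract}

\section{Introduction}

\subsection{Context and aim}

A hidden Markov model (HMM) is a mixture model whose labels form a Markov chain. With independent labels, the components of a nonparametric mixture cannot be identified. With dependent labels they can. Estimation must therefore become harder as the model approaches independence.

\citet{AGN25}, henceforth AGN, quantified this effect for two hidden states. Their upper bounds use two block-thresholding estimators with estimated thresholds. The two risks are split into six and eight terms, which are controlled through deviation inequalities on every block. Their lower bounds rest on a divergence bound imported from \citet{AGN23}. Our aim is to obtain the same nonasymptotic bounds by a short, self-contained argument.

\subsection{Contributions}

Let $(X_t)_{t\ge1}$ be a stationary Markov chain on $\{0,1\}$ with transition matrix
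\[
Q=\begin{pmatrix}1-p&p\\ q&1-q\end{pmatrix}.
\]
Given the chain, the observations $Y_1,\dots,Y_n$ are independent, and $Y_t$ has density $f_{X_t}$ on $[0,1]$. We write $\|\cdot\|$ for the $L^2$ norm of a function and for the Euclidean norm of a number or a matrix. For $\delta,\epsilon,\zeta,\gamma^*\in(0,1]$, $L\ge1$ and $R,s_0,s_1>0$, let $\Theta$ be the set of $\theta=(p,q,f_0,f_1)$ such that
\[
p,q\ge\delta,\quad \epsilon\le|1-p-q|\le1-\gamma^*,\quad \|f_0-f_1\|\ge\zeta,\quad \|f_i\|_\infty\le L,\quad \|f_i\|_{B^{s_i}_{2,\infty}}\le R .
\]
This is the class $\Theta^{s_0,s_1}_{\delta,\epsilon,\zeta}(R)\cap\Sigma_{\gamma^*}(L)$ of AGN. The Besov norm is recalled in Section~\ref{sec:wavelets}.

The names of the two states cannot be identified. For $z=z(\theta)$ equal to $p$, $q$, $Q$, $f_0$ or $f_1$, we therefore allow two guesses and set
\[
\Risk(z)=\inf_{\hat z_0,\hat z_1}\ \sup_{\theta\in\Theta}\ \EE_\theta\min_{k=0,1}\|\hat z_k-z\|^2 .
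\]
This lenient loss makes the lower bounds stronger. The upper bounds will hold with one permutation of the labels for all parameters. Put $\alpha_i=2s_i/(2s_i+1)$ and
\[
B_i=\min\Big\{(n\delta^2\epsilon^2\zeta^2)^{-\alpha_i},\ \delta^{-2}(n\epsilon^2\zeta^2)^{-\alpha_{1-i}}\Big\}.
\]
The lower bounds need $\Theta$ to be large enough. For them we assume that, for some fixed $\zeta_0$,
\begin{equation}\label{eq:room}
\delta\le\tfrac16,\qquad \epsilon\le\min\big(\tfrac1{40},\tfrac{1-\gamma^*}2\big),\qquad \zeta\le\zeta_0\le\tfrac1{4\sqrt3},\qquad \min(L,R)>1+\sqrt3\,\zeta_0 .
\end{equation}
AGN state their main theorem informally, for $\delta,\epsilon,\zeta$ not too small compared with a power of $n$. Here is a precise version.

\begin{theorem}\label{thm:main}
Let $s_*=\min(s_0,s_1)$ and $\beta>0$. Assume \eqref{eq:room} and
\begin{equation}\label{eq:regime}
n\min\big\{\delta^2\epsilon^4\zeta^6,\ \delta^2\epsilon^2\zeta^{4+1/s_*},\ \delta\epsilon\zeta^{2+2/s_*}\big\}\ge n^\beta .
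\end{equation}
Then, for $n\ge n_0$ and $i=0,1$,
\[
\Risk(Q)\asymp\frac{\max(\delta,\epsilon\zeta)^2}{n\delta^2\epsilon^4\zeta^6},\qquad
\Risk(f_i)\asymp\frac1{n\delta^2\epsilon^4\zeta^4}+(n\delta^2)^{-\alpha_i}+B_i .
\]
In particular,
\[
\Risk(f_i)\asymp\frac1{n\delta^2\epsilon^4\zeta^4}+
\begin{cases}
(n\delta^2\epsilon^2\zeta^2)^{-\alpha_i}&\text{if } s_i\ge s_{1-i},\\
(n\delta^2)^{-\alpha_i}&\text{if } s_i<s_{1-i}\text{ and }\delta\epsilon\zeta\ge n^{-(\alpha_{1-i}-\alpha_i)/2}.
\end{cases}
\]
The implied constants and $n_0$ do not depend on $n,\delta,\epsilon,\zeta$.
\end{theorem}

When $s_*\ge1/2$, condition \eqref{eq:regime} is simply $n\delta^2\epsilon^4\zeta^6\ge n^\beta$. Theorem~\ref{thm:main} follows from the nonasymptotic Theorems~\ref{thm:lowQ} and~\ref{thm:lowf} (lower bounds) and~\ref{thm:upQ} and~\ref{thm:upf} (upper bounds). These recover the formal bounds of AGN, including the remainder terms and the dependence of the upper bounds on $L$, $R$ and $\gamma^*$. Two misprinted hypotheses in their lower bounds are discussed in Section~\ref{sec:lower}.

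The main simplification is the following. The plane spanned by $f_0$ and $f_1$ is also spanned by two functions $\psi$ and $H$ whose wavelet coefficients are plain expectations. At each resolution level, we estimate these two functions from one part of the sample and keep only their span. The sum $V$ of these spans has dimension $O(\log n)$, so estimating the projection of $f_i$ onto $V$ from another part of the sample costs little. The bias is the distance from $f_i$ to $V$. Distance to a subspace is a seminorm, so every linear relation between $f_0,f_1,\psi,H$ bounds the bias, and the estimator need not know which relation is best. Two such relations give the two rates in Theorem~\ref{thm:main}.

\subsection{Related work}

Identifiability of nonparametric HMMs is due to \citet{GCR16} and \citet{AHL16}. Adaptive estimators for a fixed distance to independence were constructed by \citet{DGL16} and, state by state, by \citet{Leh18}. The dependence on this distance was found by \citet{AGN23} for multinomial emissions and by AGN for densities. \citet{PLRH26} study the effect of separation for Gaussian emissions and more states. We know of no proof of the theorem of AGN other than theirs.

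We keep several ideas from \citet{AGN23,AGN25}: the reparametrisation, the three moments, the clipped eigenvector used as a separating function, sample splitting with gaps, and the families of alternatives in the lower bounds. Proposition~\ref{prop:KL} is a version of Proposition~2 of \citet{AGN23}. We use no result of either paper without proving it.

Projecting onto the span of preliminary estimators is linear aggregation, due to \citet{Nem00} and, for densities, to \citet{RT07}. Applied level by level, it is close in spirit to the blockwise shrinkage of \citet{Efr85}. Cutting a chain by coin tosses is the splitting technique of \citet{AN78} and \citet{Num78}. Writing the likelihood as a product of matrices is standard \citep[see][]{HKZ12}. Our contribution is to show that these devices remove most of the work from the present problem.

\subsection{Organisation of the paper}

Section~\ref{sec:lower} states the lower bounds. Section~\ref{sec:upper} constructs the estimators and states the upper bounds. Section~\ref{sec:conclusion} lists what remains open. The proofs are in the appendices.

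\section{Lower bounds}\label{sec:lower}

In this section and in Appendix~\ref{app:lower}, constants may depend on $L,R,\zeta_0,s_0,s_1$ and the wavelet basis. We begin with the transition probabilities.

\begin{theorem}\label{thm:lowQ}
Assume \eqref{eq:room} and $n\delta^2\epsilon^4\zeta^6\ge1$. Then
\[
\Risk(Q)\ge\min\{\Risk(p),\Risk(q)\}\gtrsim\frac{\max(\delta,\epsilon\zeta)^2}{n\delta^2\epsilon^4\zeta^6}.
\]
\end{theorem}

For the emission densities, one bound covers all pairs $(s_0,s_1)$.

\begin{theorem}\label{thm:lowf}
Assume \eqref{eq:room} and $n\delta^2\epsilon^2\zeta^2\ge1$. Then, for $i=0,1$,
\[
\Risk(f_i)\gtrsim\min\Big\{\zeta^2,\frac1{n\delta^2\epsilon^4\zeta^4}\Big\}+(n\delta^2)^{-\alpha_i}+\min\{\zeta^2,B_i\}.
\]
\end{theorem}

These correspond to Theorems~2 and~3 of AGN. The minimum defining $B_0$ is attained by its first term exactly when $\delta^{2s_1+1}(n\epsilon^2\zeta^2)^{s_1-s_0}\le1$. Up to a constant, this is one of the two extra conditions under which AGN obtain the rate $(n\delta^2\epsilon^2\zeta^2)^{-\alpha_0}$. Their other condition implies $B_0\lesssim\zeta^2$.

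Two of their hypotheses need correcting. First, they print $L\ge5/8$, but $\Theta$ is empty unless $L>1$. Condition \eqref{eq:room} covers their whole range of $\zeta$ when $L,R>5/4$, and any $L,R>1$ when $\zeta$ is small. (It also allows $\gamma^*\le1/3$, which their proofs assume.) Second, their Theorem~3 asserts the term $(n\delta^2\epsilon^4\zeta^4)^{-1}$ whenever $n\delta^2\epsilon^2\zeta^4\ge1$. The term can then be as large as $\epsilon^{-2}$, whereas $\Risk(f_i)\le L$. The result quoted in their proof assumes $n\delta^2\epsilon^4\zeta^6\ge1$, and under that assumption Theorem~\ref{thm:lowf} gives the term in full.

\section{Upper bounds}\label{sec:upper}

In this section, and in the proofs of its results, constants depend only on the wavelet basis. We write $N=n\gamma^*$ and assume $N\ge15$. For smaller $N$, the remainder terms below are bounded away from zero and the bounds are trivial.

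\subsection{The estimation procedure}\label{sec:procedure}

Let $\pi=(\pi_0,\pi_1)=(q,p)/(p+q)$ be the stationary law, and set
\[
\lambda=1-p-q,\quad v=\pi_0\pi_1,\quad \Delta=f_0-f_1,\quad \psi=\pi_0f_0+\pi_1f_1,\quad g=\pi_1f_0+\pi_0f_1 .
\]
Then $Q=\Pi+\lambda(I-\Pi)$, where both rows of $\Pi$ equal $\pi$, and $g=\psi+(\pi_1-\pi_0)\Delta$. The parameter is recovered from
\begin{equation}\label{eq:param}
p=(1-\lambda)\pi_1,\qquad q=(1-\lambda)\pi_0,\qquad f_0=\psi+\pi_1\Delta,\qquad f_1=\psi-\pi_0\Delta .
\end{equation}
On $\Theta$ we have $\pi_i\ge\delta/2$ and $v\ge\delta/4$.

Define $\xi$ on $\{0,1\}$ by $\xi(0)=\pi_1$ and $\xi(1)=-\pi_0$. It has mean zero under $\pi$, and it satisfies $f_x=\psi+\xi(x)\Delta$, $Q\xi=\lambda\xi$ and $\xi^2=v+(\pi_1-\pi_0)\xi$. Consider the operator that multiplies a function of the state $x$ by $f_x(y)$ and then applies $Q$. Writing its matrix $A(y)$ in the basis $(1,\xi)$, we find that $(Y_1,\dots,Y_k)$ has density
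\begin{equation}\label{eq:product}
\big[A(y_1)\cdots A(y_k)\big]_{11},\qquad A=\begin{pmatrix}\psi&v\Delta\\ \lambda\Delta&\lambda g\end{pmatrix}.
\end{equation}

We abbreviate $\EE_\theta F(Y_1,\dots,Y_k)$ to $\EE F$. Take a bounded function $h$ with $a=\ip h\Delta\ne0$, and put $\mu=\EE h$ and $\bar h=h-\mu$. We have $\int A=\operatorname{diag}(1,\lambda)$ and $\int\bar hA=a\left(\begin{smallmatrix}0&v\\ \lambda&\lambda(\pi_1-\pi_0)\end{smallmatrix}\right)$, so \eqref{eq:product} gives
\begin{gather*}
m_1:=\EE(\bar h\otimes\bar h)=v\lambda a^2,\qquad m_2:=\EE(\bar h\otimes1\otimes\bar h)=v\lambda^2a^2,\\
m_3:=\EE(\bar h\otimes\bar h\otimes\bar h)=v\lambda^2(\pi_1-\pi_0)a^3 .
\end{gather*}
Exchanging the labels changes the sign of $a$, so suppose that $\lambda a>0$. The positive numbers $x_i=\pi_i\lambda a$ are then determined by their product and their difference, and they determine $\pi$:
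\begin{equation}\label{eq:inverse}
x_0x_1=m_2,\qquad x_1-x_0=\frac{m_3}{m_1},\qquad \pi_i=\frac{x_i}{x_0+x_1},\qquad \lambda=\frac{m_2}{m_1}.
\end{equation}
Finally, define $H\in L^2$ by $\ip He=\EE(h\otimes e)$ for all $e\in L^2$. By \eqref{eq:product} and \eqref{eq:param},
\begin{equation}\label{eq:linear}
G:=H-\mu\psi=v\lambda a\Delta,\qquad f_i=\psi+(-1)^i\,G/x_i .
\end{equation}

We estimate these quantities from three samples. Cut the data into five consecutive blocks of length $n'=\lfloor n/5\rfloor$, and keep the first, third and fifth. For $k=1,2,3$, let $\PP_kF$ be the average of $F(Y_t,Y_{t+1},Y_{t+2})$ over the $n'-2$ consecutive triples in the $k$th retained block. A function of fewer variables is read as ignoring the last ones. The first sample chooses $h$, the second chooses a subspace $V$, and the third is plugged into \eqref{eq:inverse} and \eqref{eq:linear}.

\subsection{Preliminaries on wavelets and the Besov norm}\label{sec:wavelets}

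Like AGN, we use the orthonormal basis of $L^2[0,1]$ of \citet{CDV93}; see also \citet[Section~4.3.5]{GN16}. It consists of $2^J$ father wavelets $\Phi_{Jk}$ and, at each level $j\ge J$, of $2^j$ mother wavelets $\Psi_{jk}$. We need two of its properties. The father wavelets are bounded and their span contains the affine functions. The mother wavelets satisfy $\|\sum_k|\Psi_{jk}|\|_\infty\lesssim2^{j/2}$.

We write $P_U$ for the orthogonal projection onto a subspace $U$, and $W_j$ for the projection onto the span of the mother wavelets of level $j$. The Besov norm is
\[
\|f\|^2_{B^s_{2,\infty}}=\sum_k\ip f{\Phi_{Jk}}^2+\sup_{j\ge J}4^{js}\|W_jf\|^2 .
\]
Let $E_M$ be the span of the father wavelets and of the levels $j\le M$. For $M\ge J$, it has dimension $2^{M+1}$ and its elements satisfy $\|u\|_\infty\lesssim2^{M/2}\|u\|$.

\subsection{Estimation of a separating function}

We need $|a|$ to be of the order of $\|\Delta\|$. The tuning parameters are those of AGN: for some $0<s_*\le\min(s_0,s_1)$, take $M\ge J$ and $\tau$ with
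\begin{equation}\label{eq:tuning}
2^{-Ms_*}\le\frac{\zeta\sqrt{4^{s_*}-1}}{4R},\qquad \tau\ge\frac L\zeta .
\end{equation}
Let $\hat u$ maximise $|\PP_1(u\otimes u)-(\PP_1u)^2|$ over the unit sphere of $E_M$. This is an eigenvector computation. From now on, $h$ is $\hat u$ clipped to $[-\tau,\tau]$. For a small enough constant $c>0$, set
\[
\Rem_1=\exp\Big(2^M-\frac{cN\delta^2\epsilon^2\zeta^4}{L^2+2^M\delta\epsilon\zeta^2}\Big),\qquad
\Rem_2=\exp\Big(-\frac{cN\delta^2\epsilon^4\zeta^6}{L^3+\tau^3\delta\epsilon^2\zeta^3}\Big).
\]

\begin{proposition}\label{prop:h}
Assume \eqref{eq:tuning}. For every $\theta\in\Theta$, $\PP_\theta\big(|\ip h\Delta|<\|\Delta\|/4\big)\le4\Rem_1$.
\end{proposition}

Let $\sigma$ be the permutation of $\{0,1\}$ that exchanges the labels if and only if $\lambda\ip h\Delta<0$.

\subsection{Parametric part}

Let $\hat\mu=\PP_3h$. Define $\hat m_1,\hat m_2,\hat m_3$ like $m_1,m_2,m_3$, with $\PP_3$ in place of $\EE$ and $h-\hat\mu$ in place of $\bar h$. If $\hat m_1=0$ or $\hat m_2\le0$, estimate $p,q,f_0,f_1$ by zero. Otherwise, let $\hat x_0,\hat x_1>0$, $\hat\pi$ and $\hat\lambda$ be the unique solution of \eqref{eq:inverse} with $\hat m_k$ in place of $m_k$. Let $\hat p=(1-\hat\lambda)\hat\pi_1$ and $\hat q=(1-\hat\lambda)\hat\pi_0$, both clipped to $[0,1]$. Write $\hat Q$ for the corresponding matrix and $\hat Q^\sigma=(\hat Q_{\sigma(i)\sigma(j)})_{i,j}$.

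\begin{theorem}\label{thm:upQ}
Assume \eqref{eq:tuning}. For every $\theta\in\Theta$,
\[
\EE_\theta\|\hat Q^\sigma-Q\|^2\lesssim\frac{L^3\max(\delta,\epsilon\zeta)^2}{N\delta^2\epsilon^4\zeta^6}+\Rem_1+\Rem_2 .
\]
\end{theorem}

If one orders the estimated states so that $\hat p\ge\hat q$, the best permutation depends only on the order of $p$ and $q$. The bound then holds with a nonrandom permutation.

\subsection{Nonparametric part}

For $k=2,3$, let
\[
\hat\psi_k=\sum_e(\PP_ke)\,e,\qquad \hat H_k=\sum_e\PP_k(h\otimes e)\,e,
\]
where $e$ runs over the father wavelets and the mother wavelets with $2^j\le n$. Define
\[
V_j=\operatorname{span}\big\{W_j\hat\psi_2,\ W_j\hat H_2\big\},\qquad V=\operatorname{span}\{\Phi_{Jk}\}_k\oplus\bigoplus_{j\ge J}V_j .
\]
Since $V_j=\{0\}$ when $2^j>n$, we have $\dim V\lesssim\log n$. Following \eqref{eq:linear}, put
\[
\hat f_i=P_V\Big[\hat\psi_3+(-1)^i\,\frac{\hat H_3-\hat\mu\hat\psi_3}{\hat x_i}\Big],
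\]
and let $\check f_i$ be $\hat f_i$ clipped to $[0,T]$. We write $\varrho_s(x)=R^2(R^2x)^{-2s/(2s+1)}/\min(1,s)$ for the usual nonparametric rate at sample size $x$.

\begin{theorem}\label{thm:upf}
Assume \eqref{eq:tuning} and $T\ge L$. For every $\theta\in\Theta$ and $i=0,1$,
\[
\EE_\theta\|\check f_{\sigma(i)}-f_i\|^2\lesssim D_i+\frac{L^3}{N\delta^2\epsilon^4\zeta^4}+\frac{L^2\log n}{N\delta^2\epsilon^2\zeta^2}+T^2(\Rem_1+\Rem_2),
\]
where
\[
D_i=\varrho_{s_i}\Big(\frac{N\delta^2}L\Big)+\min\Big\{\varrho_{s_i}\Big(\frac{N\delta^2\epsilon^2\zeta^2}{L^2}\Big),\ \frac1{\delta^2}\,\varrho_{s_{1-i}}\Big(\frac{N\epsilon^2\zeta^2}{L^2}\Big)\Big\}.
\]
\end{theorem}

\subsection{Comparison with the original bounds}

Theorem~\ref{thm:upQ} gives the bound in Theorem~5 of AGN. Their density estimators have a threshold constant $\Gamma$ with $\Gamma^2\gtrsim L^2/\gamma^*$, so that $L^2/N\lesssim\Gamma^2/n$. The first term of the minimum in $D_i$ dominates $\varrho_{s_i}(N\delta^2/L)$, and choosing it gives the bound in their Theorem~6. Choosing the second term gives the bound in their Theorem~8, where the label permutation is left implicit. In all three cases, our remainder terms are at most theirs, up to the values of the constants.

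The density estimators themselves differ. AGN need one for each term of the minimum, and must be told which to use. Ours attains both terms. It also has no threshold, and so it does not require knowledge of $\gamma^*$.

\section{Conclusion and open questions}\label{sec:conclusion}

The two nonparametric rates found by AGN come from two linear identities, $f_i=\psi\pm G/x_i$ and $\pi_if_i=\psi-\pi_{1-i}f_{1-i}$. A projection estimator benefits from both at once. The matching lower bound shows that $B_i$ describes the transition between the rates throughout the regime \eqref{eq:regime}.

Some prior information is still needed. As in AGN, choosing $M$, $\tau$ and $T$ requires upper bounds on $L$ and $R$ and lower bounds on $\zeta$ and $\min(s_0,s_1)$, although these choices now affect only the exponential remainders. We have not determined the minimax risk outside \eqref{eq:regime}, nor its sharp dependence on $\gamma^*$, and we do not treat more than two states.

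\appendix

\section{About the independence of the three samples}\label{app:indep}

Since $Q^k=\Pi+\lambda^k(I-\Pi)$, the law of $X_{t+k}$ given $(X_s,Y_s)_{s\le t}$ is within $|\lambda|^k$ of $\pi$ in total variation. By the Markov property, the conditional law of $(Y_s)_{s\ge t+k}$ is within $|\lambda|^k$ of its unconditional law. Apply this at the two discarded blocks. The joint law of the three samples is then within $2|\lambda|^{n'}\le2e^{-N/10}\le2\Rem_2$ of the product of its marginals.

The losses in Theorems~\ref{thm:upQ} and~\ref{thm:upf} are functions of the three samples, bounded by $4$ and by $T^2$ respectively. It therefore suffices to prove these theorems for independent samples.

\section{Proofs for the lower bounds}\label{app:lower}

We use the notation of Section~\ref{sec:procedure}, together with $K=v\lambda\,\Delta\otimes\Delta$. Quantities attached to a second parameter $\theta_*$ carry a star, and $\KL(\theta,\theta_*)$ is the Kullback--Leibler divergence between the two laws of $(Y_1,\dots,Y_n)$.

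\begin{proposition}\label{prop:KL}
Suppose that $\lambda,\lambda_*\in[0,1/20]$ and that all four emission densities take values in $[1/2,3/2]$. Then $\KL(\theta,\theta_*)\le Cnd^2$ for a universal constant $C$, where
\[
d=\|\psi-\psi_*\|+\|K-K_*\|+\|K_*\|\,\|\lambda g-\lambda_*g_*\| .
\]
\end{proposition}

\begin{proof}
Let $\rho=1/20$. Then $Q=(1-\rho)\Pi+\rho\bar Q$, where $\bar Q=\Pi+(\lambda/\rho)(I-\Pi)$ is a transition matrix. Generate the chain by tossing an independent coin at each step: with probability $\rho$ move according to $\bar Q$, and otherwise restart from $\pi$. The coins have the same law under both parameters. Given the coins, the restarts cut the observations into independent pieces. A piece of length $k$ has the density $p^{(k)}$ given by \eqref{eq:product} with $\lambda/\rho$ in place of $\lambda$, and the expected number of such pieces is at most $n\rho^{k-1}$.

Revealing the coins can only increase the divergence. Since $\KL\le\chi^2$ and $p_*^{(k)}\ge2^{-k}$,
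\[
\KL(\theta,\theta_*)\le n\sum_{k\ge1}\rho^{k-1}2^k\|p^{(k)}-p_*^{(k)}\|^2 .
\]
Expand the matrix product $p^{(k)}$ as a sum over the $2^{k-1}$ paths of $k$ steps in $\{1,2\}$ from $1$ to $1$. A step $1\to1$ contributes a factor $\psi$. A step $1\to2$ and the next step $2\to1$ together contribute $K/\rho$. A step $2\to2$ contributes $\lambda g/\rho$. These factors have norm at most $3/2$. They involve disjoint variables, so their norms multiply.

In each term, replace the factors by their starred versions one at a time, leaving the factors $\lambda g/\rho$ until last. When one of these is replaced, the term already contains a factor $K_*/\rho$. So every replacement changes the term by at most $(3/2)^kd/\rho^2$ in norm. Hence $\|p^{(k)}-p_*^{(k)}\|\le k3^kd/\rho^2$, and the series converges because $18\rho<1$.
\end{proof}

We also need Fano's inequality in a form that allows two guesses.

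\begin{lemma}\label{lem:fano}
Let $\theta_1,\dots,\theta_\nu\in\Theta$ with $\nu\ge32$. Suppose that $\KL(\theta_k,\theta_*)\le\frac14\log\nu$ for all $k$, and that the points $z(\theta_k)$ are at mutual distances at least $r$. Then $\Risk(z)\ge r^2/10$.
\end{lemma}

\begin{proof}
Draw $k$ uniformly, and consider the event that one of the two guesses is at distance less than $r/2$ from $z(\theta_k)$. Let $P$ be its probability when the data come from $\theta_k$. When the data come from $\theta_*$, independently of $k$, its probability is at most $2/\nu$. The data processing inequality gives $P\log(\nu/2)-\log2\le\frac14\log\nu$. As $\log2\le\frac15\log\nu$, we get $P\le9/16$. The average risk is thus at least $\frac7{16}(r/2)^2$.
\end{proof}

All alternatives will be close to one parameter $\theta_*$, defined through \eqref{eq:param} by
\[
\lambda_*=2\epsilon,\qquad \pi_{0*}=2\delta,\qquad \psi_*=1,\qquad \Delta_*=\zeta w,\qquad w(y)=\sqrt3\,(2y-1).
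\]
It satisfies $\|K_*\|\le4\delta\epsilon\zeta^2$, $\|f_{i*}-1\|_\infty\le\sqrt3\zeta_0\le1/4$ and $\|f_{i*}\|_{B^{s_i}_{2,\infty}}\le1+\zeta_0$. Call $\theta$ \emph{admissible} if $\lambda\in[\epsilon,2\epsilon]$, $\pi_0\in[3\delta/2,2\delta]$, $\|\Delta\|\ge\zeta$, and each $f_i$ has integral one and is within $c_0$ of $f_{i*}$ in both $L^\infty$ and $B^{s_i}_{2,\infty}$. By \eqref{eq:room}, we can fix $c_0>0$ so that every admissible $\theta$ lies in $\Theta$ and Proposition~\ref{prop:KL} applies to $(\theta,\theta_*)$.

Below, $c>0$ is a small enough constant. By symmetry between the states, it suffices to treat $p$ and $f_0$.

\subsection{Proof of Theorem~\ref{thm:lowQ}}

For $0\le t\le c$, take $\psi=1$ and $\Delta=(1-t)^{-1/2}\zeta w$. We keep $K=K_*$ by multiplying either $\lambda_*$ or $v_*$ by $1-t$. Then $d\le4\delta\epsilon\zeta^2\|\lambda g-\lambda_*g_*\|$, where $g=1+(\pi_1-\pi_0)\Delta$. In each case we apply Lemma~\ref{lem:fano} to $32$ equally spaced values of $t$ from $0$ to $t_0$, with $t_0\le c$ chosen so that $nd^2\lesssim c^2$.

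First take $\lambda=(1-t)\lambda_*$ and $\pi=\pi_*$. These parameters are admissible, and $\|\lambda g-\lambda_*g_*\|\lesssim\epsilon t$. So we may take $t_0^2=c^2/(n\delta^2\epsilon^4\zeta^4)$. Since $\partial_tp=2\epsilon\pi_1\ge\epsilon$, we obtain
\[
\Risk(p)\gtrsim\epsilon^2t_0^2\asymp\frac1{n\delta^2\epsilon^2\zeta^4}.
\]

Next take $\lambda=\lambda_*$, and let $\pi_0\le2\delta$ solve $\pi_0(1-\pi_0)=(1-t)v_*$. Then $\partial_t\pi_1=v_*/(1-2\pi_0)\in[\delta,6\delta]$. These parameters are admissible, and $\|\lambda g-\lambda_*g_*\|\lesssim\epsilon\zeta t$. So we may take $t_0^2=c^2\min\{1,(n\delta^2\epsilon^4\zeta^6)^{-1}\}$. By \eqref{eq:param}, $\partial_tp\ge\delta/2$ and $\partial_t\ip{f_0}w\ge\zeta/3$. Therefore, for every $n$,
\begin{equation}\label{eq:lowparam}
\Risk(p)\gtrsim\min\Big\{\delta^2,\frac1{n\epsilon^4\zeta^6}\Big\},\qquad
\Risk(f_0)\gtrsim\min\Big\{\zeta^2,\frac1{n\delta^2\epsilon^4\zeta^4}\Big\}.
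\end{equation}
When $n\delta^2\epsilon^4\zeta^6\ge1$, the two bounds on $\Risk(p)$ give the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:lowf}}

The first term is in \eqref{eq:lowparam}. For the other two we shall choose $x\ge1$ and $0<b\le c$. Let $j\ge\max(J,6)$ be the smallest integer with $2^j\ge x$, so that $2^j\asymp x$. The Varshamov--Gilbert bound \citep[Lemma~2.9]{Tsy09} provides at least $2^{2^j/8}$ vectors $\omega\in\{-1,1\}^{2^j}$, any two of which differ in at least $2^j/8$ places. The functions
\[
\phi_\omega=b\,2^{-j/2}\sum_k\omega_k\Psi_{jk}
\]
are therefore at mutual distances at least $b/\sqrt2$. They are orthogonal to $1$ and $w$, and they satisfy $\|\phi_\omega\|=b$, $\|\phi_\omega\|_\infty\lesssim b$ and $\|\phi_\omega\|_{B^{s_i}_{2,\infty}}\lesssim bx^{s_i}$.

Keep $\lambda_*$ and $\pi_*$, and set $f_0=f_{0*}+\phi_\omega$. Take either $f_1=f_{1*}$ or $f_1=f_{1*}-(\pi_0/\pi_1)\phi_\omega$. In both cases $\|\Delta\|\ge\zeta$ by orthogonality, and $\|\Delta-\Delta_*\|+\|g-g_*\|\lesssim b$. Hence
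\[
d\lesssim\|\psi-1\|+\delta\epsilon(\zeta+b)b .
\]
Lemma~\ref{lem:fano} gives $\Risk(f_0)\gtrsim b^2$, provided that the parameters are admissible and $nd^2\lesssim c^2x$.

In the first case, $\psi-1=2\delta\phi_\omega$, so $d\lesssim\delta b$. Both requirements hold for $x=(n\delta^2)^{1/(2s_0+1)}$ and $b=cx^{-s_0}$. This gives the term $(n\delta^2)^{-\alpha_0}$.

In the second case, $\psi=1$. Take
\[
x=n\delta^2\epsilon^2\zeta^2B_0=\min\big\{(n\delta^2\epsilon^2\zeta^2)^{1/(2s_0+1)},(n\epsilon^2\zeta^2)^{1/(2s_1+1)}\big\},\qquad b^2=c^2\min\{\zeta^2,B_0\}.
\]
Then $b^2\le c^2x/(n\delta^2\epsilon^2\zeta^2)$. It follows that $bx^{s_0}\le c$ and $\delta bx^{s_1}\le c$, so the parameters are admissible. Since $b\le\zeta$, we also have $nd^2\lesssim n\delta^2\epsilon^2\zeta^2b^2\le c^2x$. This gives the last term.\qed

\section{Proofs for the upper bounds}\label{app:upper}

Fix $\theta\in\Theta$. By Appendix~\ref{app:indep}, we may take the three samples to be independent.

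\subsection{Empirical averages}

We use Bernstein's inequality for Markov chains \citep[Theorem~3.4]{Pau15}. Let $(Z_t)$ be a stationary chain with transition operator $P$. Its pseudo spectral gap is $\gamma_{\rm ps}=\max_{l\ge1}(1-\|P^l\|_0^2)/l$, where $\|\cdot\|_0$ is the operator norm on centred square-integrable functions. If $F$ is centred and $|F|\le b$, then
\[
\PP\Big(\Big|\sum_{t=1}^mF(Z_t)\Big|\ge y\Big)\le2\exp\Big(-\frac{\gamma_{\rm ps}\,y^2}{8(m+1/\gamma_{\rm ps})\Var F+20by}\Big).
\]

\begin{lemma}\label{lem:avg}
For bounded $F$ on $[0,1]^3$, $k=1,2,3$ and $t>0$,
\[
\Var(\PP_kF)\lesssim\frac{\EE F^2}N,\qquad
\PP_\theta\big(|\PP_kF-\EE F|\ge t\big)\le2\exp\Big(-\frac{cNt^2}{\EE F^2+t\|F\|_\infty}\Big).
\]
\end{lemma}

\begin{proof}
Consider the chain $Z_t=(X_s,Y_s)_{t\le s\le t+2}$. If $\varphi$ is centred, then $\EE_\theta[\varphi(Z_4)\mid X_4]$ is a centred function of $X_4$, hence equal to $b\,\xi(X_4)$ for some number $b$. So $\EE_\theta[\varphi(Z_4)\mid Z_1]=\lambda b\,\xi(X_3)$, which shows that $\|P^3\|_0\le|\lambda|\le1-\gamma^*$. Thus correlations at lag $l$ are at most $(1-\gamma^*)^{\lfloor l/3\rfloor}$ in absolute value, and $\gamma_{\rm ps}\ge\gamma^*/3$. Both claims follow, since $\PP_k$ averages at least $n/20$ terms and $N\ge15$.
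\end{proof}

\subsection{Proof of Proposition~\ref{prop:h}}

Let $w=\Delta/\|\Delta\|$ and $r=v|\lambda|\|\Delta\|^2$. Since $\|\Delta\|^2\le2L$, we have $\delta\epsilon\zeta^2/4\le r\le L$. The quadratic form $\hat S(u)=\PP_1(u\otimes u)-(\PP_1u)^2$ estimates $S(u)=v\lambda\ip u\Delta^2$, and $|S(u)|=r\ip uw^2$. By \eqref{eq:tuning},
\[
\sum_{j>M}\|W_j\Delta\|^2\le4R^2\sum_{j>M}4^{-js_*}\le\zeta^2/4 .
\]
So the maximum of $|S|$ on the unit sphere of $E_M$ is at least $3r/4$.

This sphere has a $1/4$-net of at most $9^{\dim E_M}=81^{2^M}$ points, and the maximum modulus of any quadratic form on the sphere is at most twice its maximum modulus on the net \citep[Lemmas~5.2 and~5.4]{Ver12}. For $u$ in the net, the functions $F=u/\sqrt L$ and $F=u\otimes u/L$ satisfy $\EE F^2\le1$ and $\|F\|_\infty\lesssim1+2^M/L$. If both have $|\PP_1F-\EE F|\le t:=r/(128L)$, then $|\hat S(u)-S(u)|\le4Lt=r/32$. By Lemma~\ref{lem:avg} and a union bound, $|\hat S-S|\le r/16$ on the whole sphere, except with probability at most
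\[
4\min\Big\{1,\ 81^{2^M}\exp\Big(-\frac{c'Nr^2}{L^2+2^Mr}\Big)\Big\}\le4\Rem_1 .
\]
The last step uses $\min(1,y)\le y^{1/5}$ and $81^{1/5}<e$.

Outside this event, $\ip{\hat u}w^2\ge3/4-1/8$. Changing the sign of $w$ if necessary, we get $\|\hat u-w\|\le3/4$. Since $\|w\|_\infty\le L/\zeta\le\tau$, clipping does not increase the distance to $w$. Hence $\ip hw\ge1-\|h-w\|\ge1/4$.\qed

\subsection{Stability of the inversion}\label{app:stability}

The exceptional event of Proposition~\ref{prop:h} contributes the terms in $\Rem_1$ to Theorems~\ref{thm:upQ} and~\ref{thm:upf}. Until these theorems are proved, we condition on a first sample outside this event, and we label the states so that $\lambda a>0$.

The estimators $\hat Q$ and $\check f_i$ do not change when $h$ is multiplied by a positive number, so we replace $h$ by $h/\sqrt L$. Then $\int h^2f_i\le1$ for $i=0,1$. Consequently $|\mu|\le1$, $|H|\le\psi$ and $\|\Delta\|/(4\sqrt L)\le|a|\le2$. With $\kappa=v\lambda^2|a|^3$, this gives
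\begin{equation}\label{eq:sizes}
\frac{\delta\epsilon\zeta}{\sqrt L}\lesssim x_i\le2,\qquad |m_1|\gtrsim\frac{\delta\epsilon\zeta^2}L,\qquad \kappa\gtrsim\frac{v\epsilon^2\|\Delta\|^3}{L^{3/2}} .
\end{equation}

Let $\eta$ be the largest of the errors $|\PP_3F-\EE F|$ over the eight functions $F=F_1\otimes F_2\otimes F_3$ with $F_1,F_2,F_3\in\{1,h\}$. These functions satisfy $\EE F^2\le1$ and $\|F\|_\infty\le\tau^3/L^{3/2}$. Let $\Omega=\{\eta\le c_1\kappa\}$, for a small universal constant $c_1$. Lemma~\ref{lem:avg} and \eqref{eq:sizes} yield
\begin{equation}\label{eq:eta}
\EE_\theta\,\eta^2\lesssim1/N,\qquad \PP_\theta(\Omega^c)\lesssim\Rem_2 .
\end{equation}
Since the losses are bounded, it remains to control them on $\Omega$.

\begin{lemma}\label{lem:stable}
On $\Omega$, we have $|\hat\mu|\le2$, $\hat m_1\ne0$, $\hat m_2>0$, $\hat x_i\ge x_i/2$ and
\[
|\hat\lambda-\lambda|\lesssim\frac\eta{|m_1|},\qquad \Big|\frac{\hat x_i}{x_i}-1\Big|\lesssim\frac\eta\kappa .
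\]
\end{lemma}

\begin{proof}
Let $\ell=x_0+x_1=\lambda a$. From $|a|\le2$ we get
\[
\kappa=\ell|m_1|,\qquad \kappa/2\le m_2\le|m_1|\le\min(1,2x_0,2x_1).
\]
In particular $\eta\le1$ on $\Omega$, so $|\hat\mu|\le2$. Each $m_k$ is a fixed polynomial in the eight numbers $\EE F\in[-1,1]$, and $\hat m_k$ is the same polynomial in the $\PP_3F$. Hence $|\hat m_k-m_k|\lesssim\eta$. For $c_1$ small, it follows that $\hat m_2>0$ and $|\hat m_1|\ge|m_1|/2$.

Put $b=m_3/m_1=x_1-x_0$ and $\hat b=\hat m_3/\hat m_1$. Since $|b|\le2$,
\[
|\hat b-b|=\frac{|(\hat m_3-m_3)-b(\hat m_1-m_1)|}{|\hat m_1|}\lesssim\frac\eta{|m_1|}\le c_1\ell .
\]
The same computation bounds $\hat\lambda-\lambda$. Subtracting the equations \eqref{eq:inverse} from their empirical versions gives
\[
(\hat x_0-x_0)(x_0+\hat x_1)=(\hat m_2-m_2)-x_0(\hat b-b).
\]
As $\hat x_1\ge\max(0,\hat b)\ge\hat b/2$, we have $x_0+\hat x_1\ge(\ell+\hat b-b)/2\ge\ell/4$. Therefore
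\[
\Big|\frac{\hat x_0}{x_0}-1\Big|\lesssim\frac1\ell\Big(\frac\eta{x_0}+\frac\eta{|m_1|}\Big)\lesssim\frac\eta\kappa,
\]
and the left side is at most $1/2$ for $c_1$ small. The case of $\hat x_1$ is symmetric.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upQ}}

On $\Omega$, Lemma~\ref{lem:stable} gives
\[
|\hat\pi_i-\pi_i|=v\,\frac{x_0+x_1}{\hat x_0+\hat x_1}\,\Big|\frac{\hat x_0}{x_0}-\frac{\hat x_1}{x_1}\Big|\lesssim\frac{v\eta}\kappa .
\]
By \eqref{eq:param} and \eqref{eq:sizes}, it follows that
\[
\|\hat Q-Q\|\lesssim|\hat\lambda-\lambda|+|\hat\pi_0-\pi_0|\lesssim\Big(\frac L{\delta\epsilon\zeta^2}+\frac{L^{3/2}}{\epsilon^2\zeta^3}\Big)\eta .
\]
Square this inequality and apply \eqref{eq:eta}.\qed

\subsection{Proof of Theorem~\ref{thm:upf}}

Clipping does not increase the loss, and
\[
\|\hat f_i-f_i\|^2=\|\hat f_i-P_Vf_i\|^2+\dist(f_i,V)^2 .
\]
One variance bound controls both terms. If $\|e\|=1$, then $\EE e^2\le L$ and $\EE(h\otimes e)^2\le L$. Let $U$ be a fixed subspace of the span of the wavelets used in $\hat\psi_k$. Summing the variance bound of Lemma~\ref{lem:avg} over an orthonormal basis of $U$ gives
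\begin{equation}\label{eq:variance}
\EE_\theta\|P_U(\hat\psi_k-\psi)\|^2+\EE_\theta\|P_U(\hat H_k-H)\|^2\lesssim\frac{L\dim U}N,\qquad k=2,3 .
\end{equation}

\paragraph{The error inside $V$.}
Let $\hat G=\hat H_3-\hat\mu\hat\psi_3$, so that $\hat G-G=(\hat H_3-H)-\hat\mu(\hat\psi_3-\psi)-(\hat\mu-\mu)\psi$. By \eqref{eq:linear},
\[
\hat f_i-P_Vf_i=P_V(\hat\psi_3-\psi)+(-1)^iP_V\Big[\frac{\hat G-G}{\hat x_i}+\Big(\frac{x_i}{\hat x_i}-1\Big)\frac G{x_i}\Big].
\]
We have $\|\psi\|\le\sqrt L$ and $\|G/x_i\|\le\|\Delta\|$. On $\Omega$, Lemma~\ref{lem:stable} therefore gives
\[
\|\hat f_i-P_Vf_i\|\lesssim\frac{\|P_V(\hat\psi_3-\psi)\|+\|P_V(\hat H_3-H)\|+\sqrt L\,\eta}{x_i}+\frac{\|\Delta\|\,\eta}\kappa .
\]
The space $V$ is independent of the third sample and has dimension $O(\log n)$. By \eqref{eq:variance}, \eqref{eq:eta} and \eqref{eq:sizes},
\[
\EE_\theta\big[\|\hat f_i-P_Vf_i\|^2\mathbf 1_\Omega\big]\lesssim\frac{L\log n}{Nx_i^2}+\frac{\|\Delta\|^2}{N\kappa^2}\lesssim\frac{L^2\log n}{N\delta^2\epsilon^2\zeta^2}+\frac{L^3}{N\delta^2\epsilon^4\zeta^4}.
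\]

\paragraph{The distance to $V$.}
For nonrandom $f\in L^2$, define $|f|_j^2=\EE_\theta\dist(W_jf,V_j)^2$. Each $|\cdot|_j$ is a seminorm, $|f|_j\le\|W_jf\|$, and $\EE_\theta\dist(f,V)^2=\sum_{j\ge J}|f|_j^2$. Moreover,
\[
|\psi|_j^2+|H|_j^2\lesssim2^jL/N .
\]
For $2^j\le n$ this follows from \eqref{eq:variance}, because $V_j$ contains $W_j\hat\psi_2$ and $W_j\hat H_2$. For $2^j>n$ it follows from $\|H\|^2\le\|\psi\|^2\le L$.

We now bound $|f_i|_j$ in three ways, the last two by the triangle inequality:
\begin{align*}
|f_i|_j^2&\le R^24^{-js_i}&&\text{by smoothness,}\\
|f_i|_j^2&\lesssim\frac{2^jL^2}{N\delta^2\epsilon^2\zeta^2}&&\text{since } f_i=\psi\pm(H-\mu\psi)/x_i,\\
|f_i|_j^2&\lesssim\frac{2^jL}{N\delta^2}+\frac{R^24^{-js_{1-i}}}{\delta^2}&&\text{since }\pi_if_i=\psi-\pi_{1-i}f_{1-i}.
\end{align*}
Call the right sides $a_j$, $b_j$ and $c_j+d_j$. Their minimum is at most $\min(a_j,c_j)+\min(a_j,b_j,d_j)$, so
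\[
\EE_\theta\dist(f_i,V)^2\lesssim\sum_j\min(a_j,c_j)+\min\Big\{\sum_j\min(a_j,b_j),\ \sum_j\min(d_j,b_j)\Big\}.
\]
For all $s,x>0$, splitting at $2^j=(R^2x)^{1/(2s+1)}$ and summing two geometric series gives
\[
\sum_{j\in\mathbb Z}\min\big(R^24^{-js},\,2^j/x\big)\lesssim\varrho_s(x).
\]
Applied to the three sums, this yields $\EE_\theta\dist(f_i,V)^2\lesssim D_i$, which completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

Constants may now depend on everything except $n,\delta,\epsilon,\zeta$. By \eqref{eq:regime}, $n\delta^2\epsilon^4\zeta^6\ge1$ and $n\delta^2\epsilon^2\zeta^2\ge\zeta^{-2-1/s_i}=\zeta^{-2/\alpha_i}$. So $(n\delta^2\epsilon^4\zeta^4)^{-1}$ and $B_i$ are both at most $\zeta^2$, and Theorems~\ref{thm:lowQ} and~\ref{thm:lowf} give the lower bounds.

For the upper bounds, take $\tau=L/\zeta$, $T=L$ and the smallest $M\ge J$ allowed by \eqref{eq:tuning}, so that $2^M\lesssim\zeta^{-1/s_*}$. By \eqref{eq:regime}, $\Rem_1\le\exp(2^M(1-cn^\beta))$ and $\Rem_2\le\exp(-cn^\beta)$. For large $n$, both are at most $1/n$, and hence at most the claimed rates. Also, $n\delta^2\epsilon^2\zeta^2B_i$ is at least a fixed positive power of $n$, so $B_i$ absorbs the logarithmic term. Since $D_i\asymp(n\delta^2)^{-\alpha_i}+B_i$, Theorems~\ref{thm:upQ} and~\ref{thm:upf} give the upper bounds.

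It remains to check the two special cases. If $s_i\ge s_{1-i}$, then $n\epsilon^2\zeta^2\ge1$ implies $B_i=(n\delta^2\epsilon^2\zeta^2)^{-\alpha_i}\ge(n\delta^2)^{-\alpha_i}$. In the other case, $B_i\le(\delta\epsilon\zeta)^{-2}n^{-\alpha_{1-i}}\le n^{-\alpha_i}\le(n\delta^2)^{-\alpha_i}$.\qed

\end{document}
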